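# A simpler proof of level 8/15 for primes in progressions with bilinear weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Runbo Li's theorem that the primes have level of distribution $8/15$ with bilinear weights, and we remove one of its four hypotheses. One dispersion argument, in which the main term vanishes, gives every Type II range needed. Heath-Brown's identity then replaces Harman's sieve.

## 1. Introduction

Fix an integer $a\ne0$ and let $|\lambda_i(q)|\le\tau(q)^{B_0}$. We consider the estimate
$$
\sum_{\substack{q_1\le Q_1,\ q_2\le Q_2\\ (q_1q_2,a)=1}}\lambda_1(q_1)\lambda_2(q_2)\Big(\pi(x;q_1q_2,a)-\frac{\pi(x)}{\varphi(q_1q_2)}\Big)\ll_{a,\varepsilon,A,B_0}\frac{x}{(\log x)^A}. \tag{1}
$$
For suitable $Q_1,Q_2$, Bombieri, Friedlander and Iwaniec [BFI1] proved this with $Q_1Q_2$ up to $x^{29/56-\varepsilon}$; see also [F2]. Maynard [M] reached the exponent $11/21$, even with absolute values, and Li [L1] reached $9/17$. Recently Li [L2, Theorem 1.1] reached $8/15$. I know of no other proof of that result.

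**Theorem.** *The estimate (1) holds for all $\varepsilon,A,B_0>0$ whenever $Q_1,Q_2\ge1$ satisfy*
$$
Q_1^2Q_2\le x^{1-\varepsilon},\qquad Q_1^{16}Q_2^{107}\le x^{41/2-\varepsilon},\qquad Q_1Q_2\le x^{8/15-\varepsilon}. \tag{2}
$$

Li's theorem has the further hypothesis $Q_1^8Q_2^{14}\le x^{5-\varepsilon}$. Thus, for example, the case $(Q_1,Q_2)=(x^{0.403},x^{0.13})$ is new. Our main contribution is the proof, which is simpler in four ways.

1. **There are no main terms to match.** Li adapts Maynard's dispersion argument, which evaluates three sums asymptotically and needs a separate application of Weil's bound. For moduli $qr$ with weights $\kappa_r$, we change the single weight $\kappa_1$ so that $\sum\kappa_r/r=0$. This leaves one sum, whose main term vanishes.
2. **There is no auxiliary modulus.** To treat two factors of size $x^{1/2}$, Li uses Maynard's de-amplification and a spectral estimate with congruence conditions. With no main term, we get the same gain by cutting one variable into short intervals.
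3. **One Type II argument replaces four.** Besides his own estimate, Li needs theorems from [F1], [F2] and [IP]. All our ranges follow by substitution into Lemma 1.
4. **There is no Harman sieve.** Li reruns Chapters 7 and 9–11 of [M] with modifications. We use the short case analysis of §6.

Several ideas are borrowed. The grouping of variables in case (d) of §4 is Li's key observation, and cases (a)–(c) descend from [F1], [F2] and [BFI1]. Comparison with a smaller modulus via Bombieri–Vinogradov appears in [P]. The colouring in §3 is a form of Fouvry's splitting lemma [F1]. Section 5 proves directly the ternary divisor estimate that Li imports from [M] and [Lic].

We quote only two equidistribution results for moduli beyond $x^{1/2}$, stated in (C) below. Both concern general moduli, and both are also inputs to Li's proof.

## 2. Quoted results and first reductions

Write $\mathcal L=\log x$, and write $X\lesssim Y$ for $X\ll x^{o(1)}Y$. A quantity is *negligible* if it is $O_A(x\mathcal L^{-A})$ for every $A$. A sequence is *divisor-bounded* if it is $\ll(\tau(n)\mathcal L)^{O(1)}$. We may assume $\varepsilon$ is small, and we fix $\eta>0$ sufficiently small in terms of $\varepsilon$. Constants in exponents $O(\eta)$ are absolute.

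Moduli of progressions $a \bmod d$ are always coprime to $a$. Put
$$
\Delta(\gamma;d)=\sum_{n\equiv a\,(d)}\gamma(n)-\frac1{\varphi(d)}\sum_{(n,d)=1}\gamma(n),\qquad
\mathcal S(\gamma)=\sum_{q_1,q_2}\lambda_1(q_1)\lambda_2(q_2)\Delta(\gamma;q_1q_2).
$$
Let $z=x^{1/(\log\log x)^2}$ and $y=x^{1/\sqrt{\log\log x}}$. An integer is *rough* if all its prime factors exceed $z$, and $\rho$ is the indicator of the rough integers. A sequence $\alpha$ supported on $n\asymp N$ is *SW* if, for all $A$, $e$ and $(b,k)=1$,
$$
\sum_{\substack{n\equiv b\,(k)\\(n,e)=1}}\alpha_n-\frac1{\varphi(k)}\sum_{(n,ek)=1}\alpha_n\ll_A N\tau(e)^{O(1)}\mathcal L^{-A}.
$$

### Quoted results

**(A) The Deshouillers–Iwaniec bound** [DI, Theorem 12], with the Kim–Sarnak exponent; this is [DPR, Proposition 6] with $q=1$. Let $C,D,K,R,S\ge1$ and let $\epsilon_0>0$ be small. Let $B_{n,r,s}$ be supported in $(0,K]\times(R,2R]\times(S,2S]$. Let $g$ be smooth and supported in $(C,2C]\times(D,2D]$, with $\partial_c^i\partial_d^jg\ll_{i,j}(C^{-i}D^{-j})^{1-\epsilon_0}$. Then
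$$
\sum_{\substack{c,d,n,r,s\\(rd,sc)=1}}B_{n,r,s}\,g(c,d)\,e\Big(n\frac{\overline{rd}}{sc}\Big)\ll_{\epsilon_0}(CDKRS)^{O(\epsilon_0)}\mathcal K\|B\|_2,
$$
$$
\mathcal K^2=CS(RS+K)(C+RD)+C^{23/16}DS\big((RS+K)R\big)^{25/32}\Big(1+\frac C{RD}\Big)^{9/16}+D^2KR.
$$

**(B) Hyper-Kloosterman sums** [P, Remark 6.10 and Proposition 6.11]. For $(n,d)=1$ put
$$
\mathrm{Kl}(n;d)=\frac1d\sum_{x_1x_2x_3\equiv n\,(d)}e\Big(\frac{x_1+x_2+x_3}d\Big),
$$
and put $\mathrm{Kl}(n;d)=0$ otherwise. For a prime $p\nmid bb'$ and any integer $j$,
$$
\sum_{k\,(p)}\mathrm{Kl}(bk;p)e\Big(\frac{jk}p\Big)\ll p^{1/2},\qquad
\sum_{k\,(p)}\mathrm{Kl}(bk;p)\overline{\mathrm{Kl}(b'k;p)}e\Big(\frac{jk}p\Big)\ll p^{1/2}(b-b',j,p)^{1/2}.
$$

**(C) Triple convolutions.** Let $\gamma$ be a convolution of three divisor-bounded SW sequences. Suppose they are supported on rough integers in dyadic intervals of sizes $\asymp x^k,x^l,x^{1-k-l}$, each exponent being at least $1/7$. Let $0.49\le\theta\le8/15$. Then $\sum_{d\asymp x^\theta}|\Delta(\gamma;d)|$ is negligible if either of the following systems holds with a fixed positive margin:

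- **(C1)** [BFI2, Theorem 3]: $\ k+l>\theta,\quad 3k+2l<1+\theta,\quad 2k+5l<2,\quad 3k+4l<2$.
- **(C2)** [M, Proposition 8.3]: $\ k+l>\theta,\quad k<1-\theta,\quad k+l<\frac{153}{224}-\frac\theta7,\quad k+4l<\frac{57}{32}-\theta$.

**(D) Classical tools.** Fix $c>0$. We use the Siegel–Walfisz and Bombieri–Vinogradov theorems, Heath-Brown's identity [IK, Proposition 13.3], and the following.

- **(D1)** [BFI1, Theorem 0]. Let $\alpha,\beta$ be divisor-bounded and supported at scales $N,M\ge x^c$, with $MN\asymp x$ and $\alpha$ SW. Then $\sum_{d\le x^{1/2-c}}|\Delta(\alpha*\beta;d)|$ is negligible.
- **(D2)** [Sh]. If $\mathcal P\subset[1,x^2]$ is a progression with difference $d$ and at least $x^c$ terms, then $\sum_{n\in\mathcal P}\tau(n)^B\ll|\mathcal P|(\tau(d)\mathcal L)^{O(1)}$ for fixed $B$.
- **(D3)** The fundamental lemma [IK, Chapter 6]. There is a function $\rho^+(n)=\sum_{e\mid n,\,e\le y}w_e$, with $w_e\in\{0,\pm1\}$, which for $N\ge x^c$ differs from $\rho$ at only $O_A(N\mathcal L^{-A})$ integers $n\le N$.

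### Reductions

Let $\gamma$ be divisor-bounded and supported on a set $\mathcal N\subset[1,O(x)]$, and let $\mathcal M\subset[1,x^{3/5}]$. Then
$$
\sum_{d\in\mathcal M}\tau(d)^B|\Delta(\gamma;d)|\ll x\mathcal L^{O(1)}\min\Big(\frac{|\mathcal N|}x,\ \sum_{d\in\mathcal M}\frac1d\Big)^{1/2}+x^{2/3}. \tag{3}
$$
This follows from Cauchy's inequality and (D2), summing first over $d\mid n-a$ for the first bound and first over $n$ for the second.

By (3), the integers below $x\mathcal L^{-A'}$ (with $A'$ large) and the higher prime powers may be ignored. Split dyadically, apply partial summation, rename $x$, and halve $\varepsilon$. It then suffices to bound $\mathcal S(\Lambda1_{(x,x']})$ for $x<x'\le2x$, with $\lambda_i$ supported on $(Q_i/2,Q_i]$.

By (3) we may also discard those $q_i$ with $\tau(q_i)>\mathcal L^{A'}$, and those whose $z$-smooth part exceeds $y$. Indeed, their reciprocal sums are $O(\mathcal L^{2-A'})$ and, by Rankin's trick, $O(\mathcal L^{O(1)}y^{-1/\log z})$. After rescaling, we may therefore assume that $|\lambda_i|\le1$, and that every $q_i$ in the support has $\tau(q_i)\le\mathcal L^{O(1)}$ and $z$-smooth part at most $y$.

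Write $Q_i=x^{\theta_i}$ and $\theta=\theta_1+\theta_2$. By Bombieri–Vinogradov we may assume $\theta\ge\frac12-\eta$. Put
$$
\delta=1-2\theta_1-\theta_2,\qquad \sigma=\frac{1-\theta}3-\frac\varepsilon6.
$$
Then (2) gives
$$
\delta\ge\varepsilon,\qquad \theta_2\le\tfrac{25}{182}<0.138,\qquad \theta_1>0.36,\qquad \sigma\ge\tfrac7{45},\qquad 3\sigma\ge\theta_1+\tfrac\varepsilon2. \tag{4}
$$

## 3. A mean square of Kloosterman fractions

**Lemma 1.** *Let $x^{1/3}\le C,D\le x$, $\ 1\ll H,T,U,V,W\le x$ and $1\le E\le x^\eta$. Put $P=UV$, and suppose that $D\lesssim C\lesssim DU^2$ and $H\ll P$. Let $I,I'$ be intervals of numbers $\asymp C$ and $\asymp D$, of lengths $O(C/E)$ and $O(D/E)$.*

*Let $(u_j,v_j,w_j)$ be a finite family of integer triples with $2\le u_j\asymp U$, $\ 2\le v_j\asymp V$ and $0<|w_j|\ll W$. Assume that*
$$
\text{for each integer }1\le k\le x^5,\text{ at most }x^{o(1)}\text{ indices }j\text{ satisfy }u_jv_j\mid kw_j. \tag{5}
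$$
*For coefficients $b_{j,h}\lesssim1$, put*
$$
Z=\sum_{0<|t|\ll T}\ \sum_{c\in I}\sum_{d\in I'}\Bigg|\sum_{j:\,(du_j,cv_j)=1}\ \sum_{0<|h|\le H}b_{j,h}\,e\Big(athw_j\frac{\overline{du_j}}{cv_j}\Big)\Bigg|^2.
$$
*Then*
$$
Z\lesssim\frac{CDP^2}{E^2}\Big(\frac{TH}P+x^{O(\eta)}\big(X+XY^{7/32}\big)^{1/2}\Big),
$$
*where*
$$
G=1+\frac{THW}P,\qquad X=\frac{TH^2P^2G}{CD},\qquad Y=\frac{C^2}{U^2P^2G}.
$$

*Proof.* We may assume $(u_j,v_j)=1$. Colour each prime red or blue independently and uniformly. Multiply $b_{j,h}$ by $2^{\omega(u_jv_j)}$ if all primes of $u_j$ are red and all primes of $v_j$ are blue, and by $0$ otherwise. The new coefficient is $\lesssim1$ and has mean $b_{j,h}$. By convexity we may therefore assume $(u_j,v_{j'})=1$ for all $j,j'$.

Majorize the indicator of $I\times I'$ by a smooth $g\ge0$ supported on a box of comparable size, with $\partial_c^i\partial_d^jg\ll(E/C)^i(E/D)^j$. Expand the square, writing $(u,v,w)$ and $(u',v',w')$ for the triples with indices $j$ and $j'$. The coprimality conditions become $(duu',cvv')=1$, and the phase becomes
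$$
e\Big(at\ell\,\frac{\overline{duu'}}{cvv'}\Big),\qquad \ell=hwu'v'-h'w'uv.
$$

By (5) there are $\lesssim P$ indices $j$. Moreover,
$$
\#\{(j,j',h,h'):\ 0<|h|,|h'|\le2H,\ \ell=0\}\lesssim HP. \tag{6}
$$
Indeed, given $j'$ and $h$, condition (5) with $k=|h|u'v'$ leaves $x^{o(1)}$ choices for $j$, and then $h'$ is determined. So the terms with $\ell=0$ contribute $\lesssim THP\cdot CD/E^2$.

Collect the other terms into coefficients $B_{n,r,s}$, where $n=at\ell$, $r=uu'$ and $s=vv'$. Given $(n,r,s)$, there are $x^{o(1)}$ choices of $(t,j,j')$, since $t\mid n$ and (5) applies with $k=rs$. If two pairs $(h,h')$ give the same $\ell$, their difference is either zero or a solution counted in (6). Hence
$$
\|B\|_2^2\lesssim TH^2(P^2+HP)\ll TH^2P^2.
$$
Split dyadically, and conjugate when $n<0$. Now (A) applies with $R\asymp U^2$, $S\asymp V^2$, $K\asymp THWP$ and $\epsilon_0=3\eta$. Since $RS+K\ll P^2G$ and $D\lesssim C\lesssim DU^2$, we have
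$$
\mathcal K^2\lesssim CDP^4G\,(1+Y^{7/32}).
$$
Thus $\mathcal K\|B\|_2\lesssim CDP^2(X+XY^{7/32})^{1/2}$. As $E\le x^\eta$, the lemma follows. ∎

## 4. The Type II estimate

**Proposition 2.** *Let $\alpha,\beta$ be divisor-bounded and supported on rough integers $n\asymp N=x^\nu$ and $m\asymp M=x^{1-\nu}$, with $\alpha$ SW. If $\nu\in[\eta,\sigma]\cup[3\sigma,\frac12]$, then $\mathcal S(\alpha*\beta)$ is negligible.*

*Proof.* Put $\gamma=\alpha*\beta$. Write $q_i=s_iq_i'$, where $s_i\le y$ is $z$-smooth and $q_i'$ is rough. Fix $s_1,s_2$ and put $s=s_1s_2$. Factor the modulus as $qr$, and choose $E$, as follows.

| Case | Range | $q$ | $r$ | $E$ |
|---|---|---|---|---|
| (a) | $\eta\le\nu\le1/14$ | $s$ | $q_1'q_2'$ | $1$ |
| (b) | $1/14<\nu\le0.138$ | $s$ | $q_1'q_2'$ | $1$ |
| (c) | $0.138<\nu\le\sigma$ | $sq_2'$ | $q_1'$ | $1$ |
| (d) | $3\sigma\le\nu\le1/2$ | $sq_1'$ | $q_2'$ | $x^\eta$ |

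The corresponding part of $\mathcal S(\gamma)$ is at most
$$
\sum_{q\in\mathcal Q}\Big|\sum_r\kappa_r\Delta(\gamma;qr)\Big|.
$$
Here $\mathcal Q$ consists of $O(Q/s)$ integers $q\asymp Q$ with $\tau(q)\le\mathcal L^{O(1)}$. The weights $\kappa_r\ll\mathcal L^{O(1)}$ are supported on rough $r\asymp R$ coprime to $a$. By (4),
$$
Q\le x^{1/2-\varepsilon/3},\qquad F:=\frac N{EQ}\ge z.
$$

**Step 1: removing the main term.** Change $\kappa_1$ by $O(\mathcal L^{O(1)})$ so that
$$
\sum_r\frac{\kappa_r}r=0. \tag{7}
$$
Each $q$ occurs for at most $\tau(q)^2$ pairs $(s_1,s_2)$, so the total effect of this change is negligible by (D1).

Since $r$ is rough, we have $\varphi(qr)=\varphi(q)r(1+O(\mathcal L/z))$ and $\sum_{(n,r)>1}|\gamma(n)|\ll x\mathcal L^{O(1)}/z$. Therefore (7) gives
$$
\sum_r\frac{\kappa_r}{\varphi(qr)}\sum_{(n,qr)=1}\gamma(n)\ll\frac{x\mathcal L^{O(1)}}{qz}.
$$
This is negligible when summed over $q,s_1,s_2$.

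Partition the range of $n$ into $O(E)$ intervals $I$ of length $N/E$. It suffices to show, for each $I$, that
$$
\Sigma:=\sum_{q\in\mathcal Q}\Big|\sum_m\beta_m\sum_{n\in I}\sum_r\alpha_n\kappa_r1_{qr\mid mn-a}\Big|\ll\frac xE\,\mathcal L^{O(1)}\Big(\frac1{sz^{1/4}}+x^{-\eta/10}\Big), \tag{8}
$$
because this bound is negligible when summed over $I$ and $s_1,s_2\le y$.

Choose a fixed smooth $\psi\ge0$, compactly supported in $(0,\infty)$, with $\psi(m/M)\ge1$ on the support of $\beta$. Cauchy's inequality gives
$$
\Sigma^2\ll|\mathcal Q|M\mathcal L^{O(1)}\sum_{q\in\mathcal Q}\mathcal D_q,\qquad
\mathcal D_q=\sum_m\psi\Big(\frac mM\Big)\Big|\sum_{n\in I}\sum_r\alpha_n\kappa_r1_{qr\mid mn-a}\Big|^2.
$$
Put $\Omega=MN^2/(EQ)^2$. Then (8) will follow from
$$
\sum_{q\in\mathcal Q}\mathcal D_q\ll|\mathcal Q|\,\Omega\,\mathcal L^{O(1)}z^{-1/2}+Q\,\Omega\,x^{-\eta/5}. \tag{9}
$$

**Step 2: common factors.** Expand $\mathcal D_q$ in variables $m,n_1,n_2,r_1,r_2$. We have $n_1-n_2=qf$ for an integer $f\ll F$. There are $O(\frac MQ\cdot\frac NE\cdot F)=O(\Omega)$ possible triples $(m,n_1,n_2)$. After summation over $r_1,r_2$, a triple has absolute weight at most
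$$
\mathcal L^{O(1)}\sum_{i=1,2}\big(\tau(n_i)\tau(mn_i-a)\big)^{O(1)}.
$$
By (D2), applied first in $m$ and then in $n_i$, the squares of these weights sum to $O(\Omega\mathcal L^{O(1)})$.

The conditions $(n_i,qr_i)=1$ hold automatically. So if $(n_2r_1,n_1r_2)>1$, some prime $p>z$ divides $(n_1,n_2)$ or $(r_1,r_2)$. In either case $p\mid f$.

There are $O(\Omega/F)$ triples with $f=0$. For $f\ne0$ there are $O(\mathcal L)$ choices of $p$, and either $p\mid n_1$ or, given $n_1$, the class of $m$ modulo $qp$ is determined. So only $O(\Omega\mathcal L/z)$ triples are involved. By Cauchy's inequality, we may impose
$$
(n_2r_1,n_1r_2)=1 \tag{10}
$$
at a cost of $O(\Omega\mathcal L^{O(1)}z^{-1/2})$ in $\mathcal D_q$. In particular, $f\neq0$ from now on.

**Step 3: Poisson summation.** Write $mn_1-a=qr_1k$. Then
$$
n_1(mn_2-a)=q(n_2r_1k-af).
$$
Thus the admissible $m$ correspond exactly to the integers $k\equiv af\,\overline{n_2r_1}\pmod{n_1r_2}$. (For such $k$, both $mn_1$ and $mn_2$ are integers, so $m$ is an integer.)

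Replace $\psi(m/M)$ by $\psi(qr_1k/(Mn_1))$. The argument changes by $O(1/x)$, so $\mathcal D_q$ changes by $\lesssim\Omega/x$. By Poisson summation, the sum over $k$ is now
$$
\sum_{h\in\mathbb Z}e\Big(ahf\frac{\overline{n_2r_1}}{n_1r_2}\Big)\int\psi\Big(\frac{qr_1r_2\xi}M\Big)e(-h\xi)\,d\xi.
$$

The term $h=0$ equals $M(qr_1r_2)^{-1}\int\psi$. For coprime $n_1,n_2$, roughness and (7) give
$$
\sum_{\substack{r_1,r_2\\ (10)\text{ holds}}}\frac{\kappa_{r_1}\overline{\kappa_{r_2}}}{r_1r_2}=\Big|\sum_r\frac{\kappa_r}r\Big|^2+O\Big(\frac{\mathcal L^{O(1)}}z\Big)\ll\frac{\mathcal L^{O(1)}}z.
$$
So $h=0$ contributes $O(\Omega\mathcal L^{O(1)}/z)$ to $\mathcal D_q$.

For $h\ne0$, separate the ranges $r_i\asymp R_i$, where $R_i\in\{1,R\}$. By repeated integration by parts we may restrict to
$$
|h|\le H:=x^{\eta/2}QR_1R_2/M,
$$
and so we may assume $H\ge1$. In cases (a)–(c) this forces $R_1=R_2=R$, since $\theta+\sigma<0.8$.

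Restrict the integral to $\xi\asymp M/(QR_1R_2)$, and write $\psi(u)=\int\tilde\psi(\zeta)u^{i\zeta}d\zeta$ with $\tilde\psi\in L^1$. The remaining contribution to $\sum_q\mathcal D_q$ is $\ll M(QR_1R_2)^{-1}\sup_{\xi,\zeta}|\mathcal B|$, where
$$
\mathcal B=\sum_{q\in\mathcal Q}\ \sum_{\substack{n_1,n_2\in I\\ n_1-n_2=qf}}\ \sum_{\substack{r_i\asymp R_i\\ (10)\text{ holds}}}\ \sum_{0<|h|\le H}\alpha_{n_1}\overline{\alpha_{n_2}}\kappa_{r_1}\overline{\kappa_{r_2}}(qr_1r_2)^{i\zeta}e(-h\xi)\,e\Big(ahf\frac{\overline{n_2r_1}}{n_1r_2}\Big).
$$
To prove (9), it remains to show that
$$
\mathcal B\lesssim x^{-\eta/4}N^2R_1R_2/E^2. \tag{11}
$$

**Step 4: substitution into Lemma 1.** Group the variables as follows. In case (a) we first expand $\kappa_{r_1}$ as the sum of $\lambda_1(s_1q_1')\lambda_2(s_2q_2')$ over $r_1=q_1'q_2'$.

| Case | $(t,c,d)$ | Index $j$ | $(u,v,w)$ | $(T,W)$ |
|---|---|---|---|---|
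| (a) | $(1,r_2,q_1')$ | $(n_1,n_2,q_2')$ | $(n_2q_2',n_1,f)$ | $(1,F)$ |
| (b), (c) | $(1,r_2,r_1)$ | $(n_1,n_2,q)$ | $(n_2,n_1,f)$ | $(1,F)$ |
| (d) | $(f,n_1,n_2)$ | $(r_1,r_2)$ | $(r_1,r_2,1)$ | $(F,1)$ |

(To ensure $u,v\ge2$ in case (d), use $(3r_1,2r_2,6)$ instead. This changes neither the phase nor (10), since the $n_i$ and $r_i$ are rough.)

Let $C,D,U,V$ be the sizes of $c,d,u,v$. Then $CDP\asymp N^2R_1R_2$ and $D\ll C\ll DU$, and $C,D\ge x^{1/3}$ by (4).

Condition (5) is clear in case (d). In the other cases $(f,n_1n_2)=1$, so $uv\mid kf$ forces $n_1n_2\mid k$. Then $q$ and $f$ divide $n_1-n_2$, and in case (a) we also have $q_2'\mid kf$. So (5) follows from the divisor bound.

The number of triples $(t,c,d)$ that occur in $\mathcal B$ is $\lesssim CD/E^2$. In case (d) this is because $f\mid n_1-n_2$. The coefficients factor into a function of $(t,c,d)$ and a function of $(j,h)$, so Cauchy's inequality gives $|\mathcal B|^2\lesssim CDE^{-2}Z$. By Lemma 1, (11) follows once we know that
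$$
TH/P\ll x^{-\eta/2},\qquad X+XY^{7/32}\ll x^{-\varepsilon/16+O(\eta)}. \tag{12}
$$
The first of these bounds also gives the hypothesis $H\ll P$.

In case (d) we have
$$
\frac{TH}P\asymp\frac{x^{\eta/2}N}{EM}\le x^{-\eta/2}.
$$
This is the only reason for the short intervals. In this case $G\asymp1$, and both $X$ and $XY^{7/32}$ increase with $R_1,R_2$, so it suffices to consider $R_1=R_2=R$.

The exponents of $x$ in the remaining quantities are as follows, up to $O(\eta)$.

| Case | $TH/P$ | $G$ | $X$ | $Y$ |
|---|---|---|---|---|
| (a) | $-\delta-\nu$ | $0$ | $6\nu+2\theta+3\theta_2-2$ | $2\theta-6\nu-4\theta_2$ |
| (b) | $2\theta-1-\nu$ | $2\theta-1$ | $6\nu+4\theta-3$ | $1-6\nu$ |
| (c) | $-\delta-\nu$ | $0$ | $6\nu+2\theta-2$ | $2\theta_1-6\nu$ |
| (d) | see above | $0$ | $\nu+\theta_1+8\theta_2-2$ | $2\nu-6\theta_2$ |

The first bound in (12) holds because $\delta\ge\varepsilon$ and $2\theta-1<\frac1{15}<\frac1{14}$. For the second, let $\mathsf x,\mathsf y$ denote the entries in the last two columns.

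- **(a)** Both $\mathsf x$ and $\mathsf x+\frac7{32}\mathsf y$ increase with $\nu,\theta,\theta_2$. At $(\nu,\theta,\theta_2)=(\frac1{14},\frac8{15},\frac17)$ we have $\mathsf x=-\frac8{105}$ and $\mathsf y=\frac7{105}$.
- **(b)** Here $\mathsf y>0$, and $\mathsf x+\frac7{32}\mathsf y=\frac{75}{16}\nu+4\theta-\frac{89}{32}<-0.001$.
- **(c)** Here $\mathsf x\le-\varepsilon$ and $\mathsf x+\mathsf y=-2\delta$, so $\mathsf x+\frac7{32}\mathsf y\le-\varepsilon$.
- **(d)** Here $\mathsf y>0$, and $16(\mathsf x+\frac7{32}\mathsf y)=23\nu+16\theta_1+107\theta_2-32\le-\varepsilon$ by (2).

This proves (12), and with it the proposition. ∎

## 5. Three long variables

**Lemma 3.** *Let $Q,R,H,K\in[1,x^2]$, let $b$ be a nonzero rational number, and let $\alpha_h,\beta_k\lesssim1$. Summing over squarefree $qr$ coprime to the numerator and denominator of $b$, we have*
$$
\sum_{q\le Q}\sum_{r\le R}\Big|\sum_{0<|h|\le H}\ \sum_{0<|k|\le K}\alpha_h\beta_k\mathrm{Kl}(bhk;qr)\Big|\lesssim QRHK\,\Theta^{1/2},
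$$
*where*
$$
\Theta=\frac1{HR}+\frac{Q^{1/2}R}K+\frac1{Q^{1/2}}.
$$

*Proof.* Replace the absolute values by coefficients of modulus $1$, and apply Cauchy's inequality in $q,k$. The square of the sum is
$$
\lesssim QK\sum_q\sum_{r,r',h,h'}\Big|\sum_k\mathrm{Kl}(bhk;qr)\overline{\mathrm{Kl}(bh'k;qr')}\Big|.
$$
Put $\ell=q[r,r']$, $\ m=hr'^3-h'r^3$ and $\ell_0=(q,m)[r,r']$. For squarefree $d$ we have $\mathrm{Kl}(n;d)=\prod_{p\mid d}\mathrm{Kl}(n\overline{(d/p)}^{\,3};p)$. So by (B), the complete sum over $k\bmod\ell$, twisted by $e(jk/\ell)$, is $\lesssim\ell^{1/2}(j,\ell_0)^{1/2}$. By completion, the inner sum is
$$
\lesssim Q^{1/2}R+K\big((q,m)/q\big)^{1/2}.
$$
There are $\lesssim HR$ quadruples with $m=0$. For $m\ne0$ we have $\sum_{q\le Q}((q,m)/q)^{1/2}\lesssim Q^{1/2}$. Summing proves the lemma. ∎

**Proposition 4.** *Let $\gamma=\alpha*(\rho1_{I_1})*(\rho1_{I_2})*(\rho1_{I_3})$. Here $\alpha$ is divisor-bounded and supported on integers $\asymp x^{t_0}$, and $I_i$ is an interval of numbers $\asymp x^{t_i}$. Suppose that*
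$$
t_0+t_1+t_2+t_3=1,\qquad 0\le t_0\le\eta,\qquad \tfrac17\le t_3\le t_2\le t_1\le1-\theta.
$$
*Then $\mathcal S(\gamma)$ is negligible.*

*Proof.* By (3) and (D3), we may replace $\rho$ by $\rho^+$, smooth each $1_{I_i}$ within distance $x^{t_i}/y$ of its endpoints, and discard moduli whose squarefull part exceeds $y$.

Fix the variable of $\alpha$ and the three sieve divisors, and call their product $m$. Also fix the squarefull part $s$ of the modulus. There are $x^{O(\eta)}$ choices in all. Put $L=x^\theta$. It suffices to prove
$$
\sum_\ell|\Delta_\ell|\ll x^{1-\varepsilon/2+O(\eta)}, \tag{13}
$$
where $\ell=q_1q_2=sd\asymp L$ is coprime to $am$, and $d$ is squarefree and coprime to $s$. Here $\Delta_\ell$ is the discrepancy of $\psi_1*\psi_2*\psi_3$ in the class $b=a\overline m\pmod\ell$. The function $\psi_i$ is smooth and supported at scale $N_i=x^{t_i+o(1)}$, with $\psi_i^{(j)}\ll_j(y/N_i)^j$.

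Put $\mathcal T(\mathbf h;\ell)=\sum_{x_1x_2x_3\equiv b\,(\ell)}e(\mathbf h\cdot\mathbf x/\ell)$, and let $c_\ell$ be the Ramanujan sum. Poisson summation gives
$$
\Delta_\ell=\sum_{\mathbf h\in\mathbb Z^3}\Big(\mathcal T(\mathbf h;\ell)-\frac{c_\ell(h_1)c_\ell(h_2)c_\ell(h_3)}{\varphi(\ell)}\Big)\prod_{i=1}^3\int\psi_i(\ell\xi_i)e(-h_i\xi_i)\,d\xi_i.
$$
The bracket vanishes if some $h_i=0$, and we may truncate at $|h_i|\le H_i:=x^\eta L/N_i$. Since $\sum_{0<|h|\le H}|c_\ell(h)|\ll H\tau(\ell)$, the Ramanujan sums contribute $x^{O(\eta)}$ to (13). What remains is
$$
\ll\frac{N_1N_2N_3}{L^3}\sup_{\boldsymbol\xi}\sum_d\Big|\sum_{0<|h_i|\le H_i}e(-\mathbf h\cdot\boldsymbol\xi)\,\mathcal T(\mathbf h;sd)\Big|. \tag{14}
$$

Take $(Q,R)=(L,1)$ if $t_1\le\frac25$, and $(Q,R)=(Q_1,Q_2)$ otherwise. Every $d$ factors as $qr$ with $q\le Q$ and $r\le R$. Let $\Theta$ be as in Lemma 3, with $H=H_1$ and $K=H_2H_3$.

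Split the sum according to $g_i=(h_i,d)$. Put $g=[g_1,g_2,g_3]$ and $d=gd'$. By the Chinese remainder theorem, $\mathcal T(\mathbf h;sd)$ is a product of three factors.

- The factor modulo $s$ is a constant of size $O(s^2)$ once $d$ and $\mathbf h$ are fixed modulo $s$. Fixing them costs $x^{o(1)}$.
- At $p\mid g$ the factor is $1$, $1-p$ or $(p-1)^2$, according as $p$ divides one, two or three of the $h_i$. So the factor modulo $g$ depends only on the $g_i$, and has size at most $g_1g_2g_3/g$.
- The factor modulo $d'$ is $d'\,\mathrm{Kl}(b\,\overline{sg}^{\,3}h_1h_2h_3;d')$.

Put $h=h_1/g_1$ and $k=h_2h_3/(g_2g_3)$. For each factorization $g=g'g''$, apply Lemma 3 with the ranges $Q/g'$, $R/g''$, $H/g_1$ and $K/(g_2g_3)$; if one of these is below $1$, the sum is empty. This shortening multiplies $\Theta$ by at most $g^2$. So given $g_1,g_2,g_3$, the contribution to the sum over $d$ in (14) is
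$$
\lesssim\frac{g_1g_2g_3}g\cdot\frac Lg\cdot\frac{LHK}{g\,g_1g_2g_3}\cdot g\,\Theta^{1/2}=\frac{L^2HK\,\Theta^{1/2}}{g^2}.
$$
The sum over the $g_i$ converges. Hence (14) is
$$
\ll x^{O(\eta)}L^2\Theta^{1/2}\ll x^{1+O(\eta)}\Big(\frac{L^3N_1}{x^2R}+\frac{L^{5/2}R^{1/2}}{xN_1}+\frac{L^4}{x^2Q^{1/2}}\Big)^{1/2}.
$$

The third term in the bracket is at most $x^{2/15-0.18}$, by (4).

If $t_1\le\frac25$, the first two terms are $\ll x^{-2\varepsilon}$, since $t_1\ge\frac13-\eta$ and $\theta\le\frac8{15}-\varepsilon$.

If $t_1>\frac25$, the first term is $\lesssim x^{-\delta}$, since $t_1\le1-\theta$. The second is $\ll x^{-0.0005}$, because (2) gives
$$
5\theta+\theta_2=\frac{439\,\theta+(16\theta_1+107\theta_2)}{91}<2.799.
$$
This proves (13). ∎

## 6. Proof of the theorem

By (3) we may replace $\Lambda$ by $\Lambda\rho$. Put $\mu_0=\mu1_{[1,(2x)^{1/7}]}$. Since $\rho$ is completely multiplicative, Heath-Brown's identity gives, on $[1,2x]$,
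$$
\Lambda\rho=\sum_{j=1}^7(-1)^{j-1}\binom7j(\rho\mu_0)^{*j}*\rho^{*(j-1)}*(\rho\log).
$$
Split each variable into intervals whose endpoints have ratio $1+\mathcal L^{-A''}$. Keep only the boxes on which the product lies wholly in $(x,x']$, and replace the logarithm by a constant on each box. By (3) this costs $O(x\mathcal L^{O(1)-A''/2})$, where the exponent $O(1)$ does not depend on $A''$.

There are $\mathcal L^{O(A'')}$ boxes. So it suffices to show that $\mathcal S(\gamma)$ is negligible when $\gamma$ is a convolution of at most $14$ factors $\rho1_I$ or $\rho\mu_0 1_I$. These factors have scales $\asymp x^t$, with nonnegative exponents $t$ summing to $1$.

Any subconvolution of scale $\gg x^\eta$ is SW. For moduli up to a power of $\mathcal L$, apply the Siegel–Walfisz theorem to the largest prime factor of its longest variable; this prime exceeds $z$. For larger moduli, use Cauchy's inequality and (D2).

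By Proposition 2, applied to a subset of the factors or to its complement, we may assume that
$$
\text{no subsum of the exponents lies in }[\eta,\sigma]\cup[3\sigma,1-3\sigma]. \tag{15}
$$
Note that $1-3\sigma=\theta+\varepsilon/2$ and $3\sigma<(1-\eta)/2$.

The exponents below $\eta$ have total $t_0<\eta$, since otherwise some subsum lies in $[\eta,2\eta]$. Call the other exponents $t_1\ge\dots\ge t_J$. They exceed $\sigma>\frac17$, so their factors have the form $\rho1_I$.

Suppose first that $t_1\ge3\sigma$, so that $t_1>\theta+\varepsilon/2$ by (15). Replace $\rho$ by $\rho^+$ in this factor, using (3) and (D3). An interval has discrepancy $O(1)$ to any modulus, so the resulting sum is $\lesssim x^{1-t_1+\theta}$, which is negligible.

Now suppose that $t_1<3\sigma$. Then $J\ge3$. By (15), any three of $t_1,\dots,t_J$ have sum greater than $1-3\sigma>\frac12$, so $J\le5$. If $J=3$, Proposition 4 applies. If $J=4$, the larger of $t_2+t_3$ and $t_1+t_4$ exceeds $3\sigma$, and hence exceeds $1-3\sigma$. Two cases remain.

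**Case 1: $J=4$ and $t_2+t_3>1-3\sigma$.** Take $k=t_2$ and $l=t_3$. Then $k+l>\theta+\varepsilon/2$, $\ l\le k$, and $2k+l\le1-\sigma\le\frac{38}{45}$. Therefore
$$
3k+2l\le\tfrac53(2k+l)<1.41,\qquad 2k+5l\le3k+4l\le\tfrac73(2k+l)<1.98.
$$
So (C1) applies.

**Case 2: $J=4$ and $t_1+t_4>1-3\sigma$, or $J=5$.** Take $(k,l)=(\min(t_1,t_2+t_3),\,t_4)$ if $J=4$, and $(k,l)=(t_3+t_4,\,t_5)$ if $J=5$. In both situations, the ordering of the $t_i$ and the bound on sums of three give
$$
k+l>1-3\sigma,\qquad k<3\sigma,\qquad 2l<3\sigma,\qquad k+3l\le1,\qquad 2k+l\le1.
$$
The first two inequalities are the first two conditions of (C2), with margin $\varepsilon/2$. The other three give
$$
k+l\le\frac35<\frac{153}{224}-\frac8{105},\qquad k+4l+\theta\le1+l+\theta<\frac{3+\theta}2\le\frac{53}{30}<\frac{57}{32}.
$$
So (C2) applies.

Thus $\mathcal S(\gamma)$ is negligible in every case, and the theorem is proved. ∎
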